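# Admissible, minimax and proper Bayes prediction for Poisson processes with different durations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Kullback–Leibler prediction of $d$ independent Poisson counts with arbitrary observation and prediction durations. We extend Komaki's domination theorem to a family of priors whose shrinkage exponent can be twice his, and show that this bound is sharp. We prove that his predictor is admissible, and that a proper prior can improve on the Jeffreys prior if and only if $d\ge5$. We also determine the exact minimax risk, previously known within a factor $1.04$. No predictor that improves on the Jeffreys predictor is minimax. Nevertheless, a proper Bayes minimax predictor exists if and only if $d\ge2$.

## 1. Introduction

Let $X_i\sim\mathrm{Po}(r_i\lambda_i)$ and $Y_i\sim\mathrm{Po}(s_i\lambda_i)$, $i=1,\dots,d$, be independent. The durations $r_i,s_i>0$ are known and $\lambda\in\Lambda=[0,\infty)^d$ is unknown. A *predictor* is a conditional distribution $q(y\mid x)$, with risk
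$$R(\lambda,q)=E_\lambda\log\frac{p(Y\mid\lambda)}{q(Y\mid X)}.$$
We say that $q$ is *as good as* $q'$ if $R(\lambda,q)\le R(\lambda,q')$ for all $\lambda$.

A risk that is finite on $(0,\infty)^d$ is continuous on $\Lambda$, because $E_\lambda[-\log q]$ is an exponential times a power series with nonnegative coefficients. Including the boundary therefore affects none of our results.

A *prior* is a measure $\pi$ on $\Lambda$ that charges $(0,\infty)^d$ and has finite marginals $m_\pi(x)=\int p(x\mid\lambda)\,d\pi$. It is *proper* if it is finite. Its Bayes predictor is $q_\pi(y\mid x)=m_\pi(x,y)/m_\pi(x)$. Nothing is lost by excluding measures carried by the boundary: they give $q_\pi((1,\dots,1)\mid0)=0$, and hence infinite risk on $(0,\infty)^d$.

For $\beta\in(0,\infty)^d$ put $\kappa=\sum_i\beta_i$ and $\gamma_i=1/r_i-1/(r_i+s_i)$. Define
$$d\pi_\beta=\prod_i\lambda_i^{\beta_i-1}d\lambda,\qquad d\pi_{\alpha,K}=\Big(K+\sum_i\frac{\lambda_i}{\gamma_i}\Big)^{-\alpha}d\pi_\beta ,$$
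where $\alpha>0$ and $K\ge0$, with $\alpha<\kappa$ if $K=0$. Their Bayes predictors are $q_\beta$ and $q_{\alpha,K}$. The Jeffreys predictor $q_J$ is $q_\beta$ with all $\beta_i=1/2$. Finally, put
$$M=\frac12\sum_i\log\Big(1+\frac{s_i}{r_i}\Big).$$

### Previous results

- Komaki [3, Theorem 1] proved that $q_{\kappa-1,0}$ has smaller risk than $q_\beta$ everywhere if $\kappa>1$.
- For equal durations, Komaki proved that $q_{\alpha,0}$ is admissible if $0<\kappa-\alpha\le1$ [1], and constructed proper priors that improve on the Jeffreys prior [2].
- For arbitrary durations, Li and Komaki [5] proved that symmetrized superharmonic priors in the coordinates $\sqrt{\lambda_i/\gamma_i}$ give predictors as good as $q_J$, under regularity conditions.
- Li [4] (equal durations) and Li and Komaki [5, Theorem 3] showed that the minimax risk lies in $[M,1.04M]$. The upper bound is satisfied by $q_J$, so they call its improvements *nearly minimax*.

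Hamura and Kubokawa [6] obtained proper Bayes minimax estimators for unequal durations under a different loss, weighted standardized squared error.

### New results

Both theorems hold for all durations.

**Theorem 1.** Let $K_0=\sum_i\beta_i(1+r_i/s_i)$.

**(a)** Let $\kappa>1$. Then $R(\lambda,q_{\alpha,K})<R(\lambda,q_\beta)$ for every $\lambda$ if either
$$0<\alpha\le\kappa-1,\ K\ge0,\qquad\text{or}\qquad 0<\alpha\le2(\kappa-1),\ K\ge K_0 .$$
If $\alpha>2(\kappa-1)$, there is no $K$ for which $q_{\alpha,K}$ is as good as $q_\beta$.

**(b)** If a prior satisfies $\pi\{\sum_i\lambda_i\le v\}=O(v)$ as $v\to\infty$, then no other predictor is as good as $q_\pi$. In particular, $q_{\alpha,K}$ is admissible whenever $\alpha\ge\kappa-1$, which includes Komaki's predictor. Also, $q_\beta$ is admissible if and only if $\kappa\le1$.

**(c)** A proper Bayes predictor as good as $q_\beta$ exists if and only if $\kappa>2$. For the Jeffreys prior this means $d\ge5$.

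**Theorem 2.**

**(a)** The minimax risk equals $M$. It is attained as follows. Let $b_*(0)=1/2$, $b_*(1)=1$, and $b_*(k)=3/4$ for $k\ge2$. Independently for each $i$, start a birth process at $x_i$ and run it over $t\in[r_i,r_i+s_i]$, with rate $(k+b_*(k))/t$ in state $k$. Predict $Y$ by the law of the numbers of births.

**(b)** No predictor as good as $q_J$ is minimax.

**(c)** A proper Bayes minimax predictor exists if and only if $d\ge2$. For $d\ge2$ there is a prior $\pi$ with a Lebesgue probability density such that $R(\lambda,q_\pi)<M$ for every $\lambda$. This predictor is admissible.

The main theorem of [3] is the case $(\alpha,K)=(\kappa-1,0)$ of Theorem 1(a). In the Jeffreys case, the priors with $\alpha>\kappa-1$ are not superharmonic. Theorem 2(b) shows that none of the nearly minimax predictors constructed in [4, 5] is minimax. The threshold $d=2$ in Theorem 2(c) contrasts with the normal model, where Strawderman's proper Bayes minimax estimators need $d\ge5$ [7]. The prior in Theorem 2(c) is obtained by compactness and is not given in closed form.

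We use Komaki's harmonic time and risk identity [3] (see also [8]), Blyth's method [9], and a differential inequality in the spirit of Hodges and Lehmann [10]. The constants $1/2,1,3/4$ come from Braess and Sauer's asymptotically minimax multinomial estimator [11].

## 2. Preliminaries

Replace $\lambda_i$ by $\lambda_i/\gamma_i$ and $(r_i,s_i)$ by $(\gamma_ir_i,\gamma_is_i)$. **We may thus assume that all $\gamma_i=1$.** Then $K_0=\sum_i\beta_i/r_i$ and $r_i<1$.

For $\tau\in[0,1]$ define $t_i=t_i(\tau)$ by
$$1/t_i=1/r_i-\tau,\qquad\text{so that}\qquad t_i'=t_i^2,\quad t_i(0)=r_i,\quad t_i(1)=r_i+s_i.$$
Let $Z_i=Z_i(\tau)$ be independent Poisson processes with means $t_i\lambda_i$. Identify $X=Z(0)$ and $Y=Z(1)-Z(0)$. Write $p_\tau(z\mid\lambda)$ for the law of $Z(\tau)$ and $m_\pi^\tau(z)=\int p_\tau(z\mid\lambda)\,d\pi$.

We write $|\lambda|=\sum_i\lambda_i$, and $e_i$ for the unit vectors. Constants $C,c>0$ may change from line to line and never depend on $\lambda,z,\tau$. We often use the identity
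$$t_i\lambda_iE_\lambda f(Z)=E_\lambda[Z_if(Z-e_i)].\tag{1}$$
For fixed $K\ge1$ put $h=K+|\lambda|$ and $S_\tau=K+\sum_iZ_i/t_i$. The standard bounds on Poisson central moments give
$$E_\lambda S_\tau=h,\qquad \operatorname{Var}_\lambda S_\tau=\sum_i\lambda_i/t_i,\qquad E_\lambda|S_\tau-h|^p\le C_ph^{p/2}.\tag{2}$$

Let $\ell(a,b)=a\log(a/b)-a+b$ and $\omega(v)=e^v-1-v$. The function $\ell$ is nonnegative, jointly convex and homogeneous of degree one, hence subadditive. If $\hat\xi$ is a conditional expectation of $\xi\ge0$, and $g>0$ is a function of the conditioning variables, then
$$E\ell(\xi,g)=E\ell(\xi,\hat\xi)+E\ell(\hat\xi,g).\tag{3}$$

For a finite measure $\nu$, let $B(\nu)=\inf_q\int R(\lambda,q)\,d\nu$. This is finite, because $q_\beta$ has bounded risk by (6) and Lemma 2(i) below. For a proper prior $\nu$,
$$\int R(\lambda,q)\,d\nu-B(\nu)=\sum_{x,y}m_\nu(x,y)\log\frac{q_\nu(y\mid x)}{q(y\mid x)}.\tag{4}$$

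### From estimators to predictors

A *rule* $\delta$ is a family of positive functions $\delta_i(z,\tau)$, continuous in $\tau$. Put
$$\mathcal R(\lambda,\delta)=\int_0^1\sum_it_i^2\,E_\lambda\ell\big(\lambda_i,\delta_i(Z,\tau)\big)\,d\tau .$$
Let $q_\delta(\cdot\mid x)$ be the law of the increment over $[0,1]$ of the process that starts at $x$ and jumps from $z$ to $z+e_i$ at rate $t_i^2\delta_i(z,\tau)$. Let $\delta^\pi(z,\tau)$ be the posterior mean of $\lambda$ given $Z(\tau)=z$.

**Lemma 1.** If $\delta_i\le C(1+|z|)$, then $R(\lambda,q_\delta)\le\mathcal R(\lambda,\delta)$. For every prior, $R(\lambda,q_\pi)=\mathcal R(\lambda,\delta^\pi)$.

*Proof.* The growth condition excludes explosion. Given $Z(0)$, the log likelihood ratio of the true path law to that of the birth process is
$$\sum_i\Big\{\int_0^1\log\frac{\lambda_i}{\delta_i(Z(\tau-),\tau)}\,dZ_i-\int_0^1t_i^2(\lambda_i-\delta_i)\,d\tau\Big\}.$$
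Stop at the $N$th jump, and take expectations using the compensator $t_i^2\lambda_i\,d\tau$ of $dZ_i$. As $N\to\infty$, the stopped divergences increase to the full divergence. So the divergence between the path laws, averaged over $Z(0)$, is $\mathcal R(\lambda,\delta)$. Passing to the endpoint can only decrease it.

For $\delta=\delta^\pi$, the birth process is the mixture of the true path laws over the posterior given $Z(0)$. The law of the path given its endpoints does not depend on $\lambda$, so passing to the endpoint preserves the divergence. ∎

Given $\pi$ and $\beta$, put
$$F(z,\tau)=\frac{m_\pi^\tau(z)}{m^\tau_{\pi_\beta}(z)},\qquad a_i(z,\tau)=\log\frac{F(z+e_i,\tau)}{F(z,\tau)},\qquad n_i=z_i+\beta_i .$$
The posterior means under $\pi_\beta$ and $\pi$ are $n_i/t_i$ and $n_ie^{a_i}/t_i$.

If $\pi$ is proper or $\pi=\pi_{\alpha,K}$, then $|\log F|\le C(1+|z|)^2$. Indeed, $m^\tau_{\pi_\beta}(z)=\prod_i\Gamma(n_i)/(z_i!\,t_i^{\beta_i})$. The lower bound on $F$ follows by restricting $\pi$ to a compact subset of $(0,\infty)^d$. The upper bound follows from $m^\tau_\pi\le\pi(\Lambda)$ in the first case, and from (8) below in the second. For these priors, Lemma 1 gives
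$$R(\lambda,q_\beta)-R(\lambda,q_\pi)=\int_0^1\sum_it_iE_\lambda\big[n_i(1-e^{a_i})+t_i\lambda_ia_i\big]\,d\tau,\tag{5}$$
where $n_i$ and $a_i$ are evaluated at $Z(\tau)$.

### A scalar risk calculation

Let $b$ be a function on the nonnegative integers, bounded above and away from zero. Put $g_b(\mu)=E\ell(\mu,N+b(N))$, where $N\sim\mathrm{Po}(\mu)$. The rule $\delta_i=(z_i+b_i(z_i))/t_i$ has
$$\mathcal R(\lambda,\delta)=\sum_i\int_0^1t_i\,g_{b_i}(t_i\lambda_i)\,d\tau,\qquad\text{and}\qquad \frac12\sum_i\int_0^1t_i\,d\tau=M.\tag{6}$$
For $b_i\equiv\beta_i$, the first expression is $R(\lambda,q_\beta)$.

**Lemma 2.**

(i) For constant $b$, the function $g_b$ is bounded, and as $\mu\to\infty$,
$$g_b(\mu)=\frac12+\frac{(b-1)^2-1/6}{2\mu}+O(\mu^{-2}).$$

(ii) For $b\equiv2$, we have $g_b\ge1/2$.

(iii) Suppose $0.4999\le b(0)\le1/2$, $b(1)=1$ and $b(2)=3/4$. For $k\ge3$, suppose $3/4\le b(k)\le5/4$ and $b(k)-b(k-1)\le1/(42k)$. Then
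$$g_b(\mu)\le\frac12-\Big(\frac12-b(0)\Big)e^{-\mu}-\sum_{k\ge3}\frac{P(N=k)}{42k}.$$

*Proof.* Let $\psi$ be the digamma function. We have $E\psi(N+1)=\log\mu+\int_\mu^\infty e^{-v}v^{-1}dv$, since both sides have derivative $(1-e^{-\mu})/\mu$ and their difference vanishes at infinity. With (1), this gives
$$g_b(\mu)-\frac12=EU(N)-I(\mu),\qquad I(\mu)=\mu e^{-\mu}\int_0^\infty\frac{e^{-v}}{\mu+v}\,dv.\tag{7}$$
Here $U(0)=b(0)-1/2$ and
$$U(k)=b(k)-\tfrac12+k\big[\psi(k)-\log(k-1+b(k-1))\big]\qquad(k\ge1).$$
Clearly $I(\mu)\le e^{-\mu}$, and Jensen's inequality gives $I(\mu)\ge\mu e^{-\mu}/(1+\mu)$. We use the classical bounds
$$0<\psi(k)-\log k+\frac1{2k}+\frac1{12k^2}<\frac1{120k^4}.$$

(i) These bounds give $U(k)=((b-1)^2-1/6)/(2k)+O(k^{-2})$. Apply (7).

(ii) Since $\log(1+1/k)\le1/k-1/(6k^2)$, we have $U(k)\ge1/(12k)$ for $k\ge1$. Also $U(0)=3/2$. Thus $EU(N)\ge e^{-\mu}\ge I(\mu)$.

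(iii) For $k\ge3$ put $u=b(k-1)-1\in[-1/4,1/4]$. Then
$$k\log(1+u/k)\ge u-\frac{u^2}{2k(1-|u|/k)}\ge u-\frac3{88k}.$$
Since $\frac1{12}-\frac3{88}-\frac1{1080}>\frac1{21}$, it follows that
$$U(k)\le b(k)-b(k-1)-\frac1{21k}\le-\frac1{42k}.$$
From $\psi(1)=-0.577215\ldots$, $\psi(2)=\psi(1)+1$ and $\log2=0.693147\ldots$, we get $U(1)<0.6162$ and $U(2)/2<-0.1453$. Hence
$$U(1)+\tfrac12U(2)\mu\le0.7615-0.1453(1+\mu)\le\frac1{1+\mu}.$$
The last step is the arithmetic–geometric mean inequality, since $0.7615^2<0.58<4\cdot0.1453$. So the terms $k=1,2$ of $EU(N)$ sum to at most $I(\mu)$, and (7) gives the claim. ∎

## 3. Domination

We prove the first assertion of Theorem 1(a). The representation $(K+|\lambda|)^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty u^{\alpha-1}e^{-u(K+|\lambda|)}du$ gives, for $\pi=\pi_{\alpha,K}$,
$$F(z,\tau)=\frac1{\Gamma(\alpha)}\int_0^\infty u^{\alpha-1}e^{-Ku}\prod_i(1+u/t_i)^{-n_i}\,du.\tag{8}$$
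Let $\langle\cdot\rangle$ denote expectation under the density of $u$ proportional to this integrand, and put $\bar u=\langle u\rangle$. Then $1-e^{a_i}=\langle u/(t_i+u)\rangle$, and $F(z-e_i,\tau)/F(z,\tau)=1+\bar u/t_i$ if $z_i\ge1$.

By (1), the right side of (5) is $\int_0^1E_\lambda G(Z,\tau)\,d\tau$, where
$$G=\sum_in_i\Big\langle\frac{t_iu}{t_i+u}\Big\rangle-\sum_{i:z_i\ge1}t_iz_i\log(1+\bar u/t_i).$$
It suffices to show $G>0$. This is clear if $z=0$, so let $z\ne0$. Integration by parts gives
$$\sum_in_i\Big\langle\frac u{t_i+u}\Big\rangle=\alpha-K\bar u,\qquad \sum_in_i\Big\langle\frac{u^2}{t_i+u}\Big\rangle=(\alpha+1)\bar u-K\langle u^2\rangle.\tag{9}$$
If $K=0$, the terms containing $K$ are absent, and the boundary terms vanish because $\alpha+1<\kappa+|z|$. Using $t_iu/(t_i+u)=u-u^2/(t_i+u)$, we obtain
$$G=(\kappa-1-\alpha)\bar u+K\langle u^2\rangle+\sum_iz_i\big[\bar u-t_i\log(1+\bar u/t_i)\big].\tag{10}$$
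The last sum is positive, which settles the case $\alpha\le\kappa-1$.

For the larger range we estimate that sum. Since $v-\log(1+v)\ge v^2/(2(1+v))$ for $v\ge0$, it is at least $\frac{\bar u}2\sum_iz_i\bar u/(t_i+\bar u)$. By concavity of $u/(t_i+u)$ and (9),
$$\sum_i\frac{z_i\bar u}{t_i+\bar u}\ge\sum_in_i\Big\langle\frac u{t_i+u}\Big\rangle-\bar u\sum_i\frac{\beta_i}{t_i}\ge\alpha-(K+K_0)\bar u .$$
As $\langle u^2\rangle>\bar u^2$, equation (10) yields
$$G>\Big(\kappa-1-\frac\alpha2\Big)\bar u+\frac{K-K_0}2\,\bar u^2\ge0.\qquad∎$$

If $\kappa>2$, choose $\kappa<\alpha\le2(\kappa-1)$ and $K\ge K_0$. Then $\pi_{\alpha,K}$ is proper, which proves existence in Theorem 1(c).

## 4. Admissibility

We prove Theorem 1(b). Take $K=1$ in the definitions of $h$ and $S_0$. For $0<\varepsilon\le1$ and $n\ge1$, put
$$\chi(v)=v^{-\varepsilon}(1+v/n)^{-2},\qquad d\nu=\chi(h)\,d\pi.$$
The growth assumption shows that $\nu$ is finite and that $\int h^{-1-\varepsilon}d\pi\le C/\varepsilon$. We have
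$$\int R(\lambda,q_\pi)\,d\nu-B(\nu)\le\sum_{x,y}\ell\big(m_\nu(x,y),\chi(S_0)m_\pi(x,y)\big)\le A_{\varepsilon,n},\tag{11}$$
where $A_{\varepsilon,n}=\int E_\lambda\ell(\chi(h),\chi(S_0))\,d\pi$. Indeed, by (4) the middle expression exceeds the left one by $\sum_x\ell(m_\nu(x),\chi(S_0)m_\pi(x))\ge0$. The second inequality is Jensen's inequality for $\ell$.

Put $V=\log(S_0/h)$. Then
$$E_\lambda[V^2e^{3|V|}]\le C/h .$$
To see this, let $\xi=|S_0-h|/h$. On $\{S_0\ge h/2\}$ the integrand is at most $C(\xi^2+\xi^5)$, and (2) applies. On the complement it is at most $h^5$, and by (2) that event has probability $O(h^{-6})$.

Now $\ell(a,b)=a\,\omega(\log(b/a))$, $\omega(v)\le v^2e^{|v|}$, and $|\log(\chi(S_0)/\chi(h))|\le3|V|$. So $A_{\varepsilon,n}$ is finite, and dominated convergence gives
$$\lim_{n\to\infty}A_{\varepsilon,n}=\int h^{-\varepsilon}E_\lambda\omega(-\varepsilon V)\,d\pi\le C\varepsilon^2\int h^{-1-\varepsilon}d\pi\le C\varepsilon,$$
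with $C$ independent of $\varepsilon$. By (11), $R(\lambda,q_\pi)$ is finite $\pi$-a.e.

Suppose that $q\ne q_\pi$ is as good as $q_\pi$. By strict convexity,
$$\Delta(\lambda)=R(\lambda,q_\pi)-R\big(\lambda,(q+q_\pi)/2\big)$$
is nonnegative $\pi$-a.e., and positive $\pi$-a.e. on $(0,\infty)^d$. By (11), $\int\Delta\,\chi(h)\,d\pi\le A_{\varepsilon,n}$. Let $n\to\infty$ and then $\varepsilon\downarrow0$. Monotone convergence gives $\int\Delta\,d\pi=0$, a contradiction.

Finally, $\pi_{\alpha,K}\{|\lambda|\le v\}=C\int_0^v\rho^{\kappa-1}(K+\rho)^{-\alpha}d\rho$, which is $O(v)$ if $\alpha\ge\kappa-1$. The same calculation with $\alpha=0$ covers $\pi_\beta$ for $\kappa\le1$. For $\kappa>1$, the predictor $q_\beta$ is inadmissible by Section 3. ∎

## 5. A limit on shrinkage

Let $\pi$ be proper or equal to some $\pi_{\alpha,K}$. Define
$$\Psi(\lambda)=\int_0^1E_\lambda\log F(Z(\tau),\tau)\,d\tau,\qquad\bar\Psi(\rho)=E\,\Psi(\rho W),$$
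where $W\sim\mathrm{Dirichlet}(\beta)$, with $W=1$ if $d=1$. In the coordinates $\lambda=\rho W$, the measure $\pi_\beta$ is proportional to the product of $\rho^{\kappa-1}d\rho$ and the law of $W$. The bound on $\log F$ shows that $\Psi$ is smooth on $\Lambda$ and that $|\Psi|\le C(1+|\lambda|)^2$.

**Proposition 3.** If $q_\pi$ is as good as $q_\beta$, then for each $j>\max(0,\kappa-1)$,
$$\bar\Psi(\rho)\ge-\frac{j^2}{2(j+1-\kappa)}\log\rho-C\qquad(\rho\ge1).$$

*Proof.* Let $L=\sum_i(\lambda_i\partial_i^2+\beta_i\partial_i)$. Differentiating Poisson expectations gives
$$\partial_i\Psi=\int_0^1t_iE_\lambda a_i\,d\tau,\qquad\lambda_i\partial_i^2\Psi=\int_0^1t_iE_\lambda[(Z_i-t_i\lambda_i)a_i]\,d\tau.$$
By (5), the hypothesis therefore says
$$L\Psi+\int_0^1\sum_it_iE_\lambda[n_i\,\omega(a_i)]\,d\tau\le0.\tag{12}$$

*A linear differential inequality.* For $0\le y<1$, minimization over $a$ gives
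$$\omega(a)+ya\ge-y-(1-y)\log(1-y)\ge-\tfrac12y^2(1+y).$$
Let $\rho=|\lambda|$ be large, and put $k_i=j\lambda_i/\rho$. Consider the event that $Z_i\ge t_i\lambda_i/2$ for all $i$ with $\lambda_i\ge\sqrt\rho$. On this event $k_i/n_i\le C\rho^{-1/2}$ for every $i$, so
$$n_i\omega(a_i)\ge-k_ia_i-(1+C\rho^{-1/2})\frac{k_i^2}{2n_i}.$$
The complement has probability at most $Ce^{-c\sqrt\rho}$, and there we use $\omega\ge0$. By Cauchy–Schwarz, its contribution to $E_\lambda|a_i|$ is $O(\rho^2e^{-c\sqrt\rho})$.

Also,
$$\frac1{z_i+\beta_i}\le\frac1{z_i+1}+\frac C{(z_i+1)(z_i+2)},$$
which gives $t_i\lambda_i^2E_\lambda(1/n_i)\le\lambda_i+C$. Substituting these estimates in (12), we obtain
$$L\Psi-\frac j\rho\sum_i\lambda_i\partial_i\Psi\le\frac{j^2}{2\rho}+C\rho^{-3/2}.\tag{13}$$

*Averaging.* The operator $L$ is symmetric with respect to $\pi_\beta$, since the boundary terms contain the factor $\lambda_i^{\beta_i}$. It maps $f(|\lambda|)$ to $\rho f''+\kappa f'$. Testing against $f\in C_c^\infty(0,\infty)$ shows that the Dirichlet average of $L\Psi$ is $\rho\bar\Psi''+\kappa\bar\Psi'$.

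Put $\rho=e^\sigma$, $w(\sigma)=-\rho\bar\Psi'(\rho)$ and $p=j+1-\kappa>0$. Averaging (13) gives, for large $\sigma$,
$$w'\ge pw-\tfrac12j^2-C_je^{-\sigma/2}.\tag{14}$$

*Integration.* The function $\tilde w=w-j^2/(2p)-(C_j/p)e^{-\sigma/2}$ satisfies $\tilde w'\ge p\tilde w$. If it were positive at some large $\sigma$, then $w\to\infty$. Inequality (14) with $\kappa+2$ in place of $j$ would then give $w'\ge\frac52w$ eventually. Hence $\bar\Psi(\rho)\le-c\rho^{5/2}$ for large $\rho$, contradicting $|\bar\Psi|\le C(1+\rho)^2$. So $\tilde w\le0$ for large $\sigma$, and integrating proves the claim. ∎

**Necessity in Theorem 1(c).** Suppose that $\pi$ is proper and $q_\pi$ is as good as $q_\beta$. By Jensen's inequality,
$$\int e^\Psi d\pi_\beta\le\int_0^1\sum_zF(z,\tau)\,m^\tau_{\pi_\beta}(z)\,d\tau=\pi(\Lambda)<\infty.$$
On the other hand, Jensen's inequality and Proposition 3 with $j=\kappa$ give
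$$\int e^\Psi d\pi_\beta\ge c\int_1^\infty\rho^{\kappa-1-\kappa^2/2}\,d\rho .$$
Thus $\kappa^2/2>\kappa$, that is, $\kappa>2$. ∎

**Sharpness in Theorem 1(a).** By (8),
$$E_\lambda F(Z,\tau)=\frac1{\Gamma(\alpha)}\int_0^\infty u^{\alpha-1}e^{-Ku}\prod_i(1+u/t_i)^{-\beta_i}\exp\Big(-\sum_i\frac{\lambda_it_iu}{t_i+u}\Big)du.$$
Splitting the integral at $u=1$ shows that it is at most $C|\lambda|^{-\alpha}$. So $\bar\Psi(\rho)\le-\alpha\log\rho+C$. If $q_{\alpha,K}$ is as good as $q_\beta$, Proposition 3 with $j=2(\kappa-1)$ forces $\alpha\le2(\kappa-1)$. This completes the proof of Theorem 1. ∎

## 6. The minimax risk

**Proof of Theorem 2(a).** The stated predictor is $q_\delta$ for $\delta_i=(z_i+b_*(z_i))/t_i$. Its risk is at most $M$ by Lemma 1, (6) and Lemma 2(iii).

The lower bound is due to [4, 5]. We give a short proof because we need the priors below. Let $G_a$ make the $\lambda_i$ independent exponential variables with rate $a$. The posterior means are $(Z_i+1)/(t_i+a)$, each with expectation $1/a$. For $\beta=(1,\dots,1)$, Lemma 1 and (3) give
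$$0\le\int R(\lambda,q_\beta)\,dG_a-B(G_a)=\sum_i\int_0^1\frac{t_i^2}a\,\ell(1,1+a/t_i)\,d\tau\le\frac{da}2 .$$
By Lemma 2(i), $\int R(\lambda,q_\beta)\,dG_a\to M$ as $a\downarrow0$. Hence $B(G_a)\to M$. ∎

**Proof of Theorem 2(b).** Suppose $R(\lambda,q)\le\min\{R(\lambda,q_J),M\}$ for all $\lambda$. If $d=1$, Theorem 1(b) gives $q=q_J$. But $g_{1/2}(\mu)=\frac12+\frac1{24\mu}+O(\mu^{-2})$, so $R(\lambda,q_J)>M$ for large $\lambda$, a contradiction.

For $d\ge2$, let $R_1,M_1$ refer to the first coordinate alone, and let primes denote the remaining coordinates. Give $\lambda'$ the product exponential prior $G_a'$. Let $q^a(y_1\mid x_1)$ be the first marginal of $q(\cdot\mid x_1,X')$, averaged over $X'$.

Factor $q(y\mid x)=q(y_1\mid x)\,q(y'\mid x,y_1)$. Apply Jensen's inequality to the first factor. For the second, condition on $(X_1,Y_1)$, which is independent of $(\lambda',X',Y')$. This gives
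$$\int R((\lambda_1,\lambda'),q)\,dG_a'\ge R_1(\lambda_1,q^a)+B(G_a').$$
As $a\downarrow0$, both $B(G_a')$ and the average Jeffreys risk of the remaining coordinates tend to $M-M_1$. Therefore
$$\limsup_{a\downarrow0}R_1(\lambda_1,q^a)\le\min\{R_1(\lambda_1,q_J),M_1\}.$$
Take a pointwise subsequential limit of $q^a$, and assign any missing mass to $y_1=0$. By Fatou's lemma applied to $-\log q^a$, the resulting predictor obeys the same bound. This contradicts the case $d=1$. ∎

## 7. Proper Bayes minimax prediction

We prove Theorem 2(c). If $d=1$, Lemma 2(ii) and (6) show that every minimax predictor is as good as $q_\beta$ with $\beta=2$. By Theorem 1(c), it cannot be proper Bayes.

Now let $d\ge2$. We first construct a predictor with risk at most $M-9/(8h)$. We then solve a variational problem over priors on compact sets. Because $9/8>1/2$, the solutions will have bounded total mass.

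### Step 1. A minimax rule with a margin

Let $b(0)=0.4999$, $b(1)=1$, $b(2)=3/4$, and
$$b(k)=\min\{5/4,\ b(k-1)+1/(42k)\}\qquad(k\ge3).$$
The harmonic series diverges, so there is $k_0$ with $b(k)=5/4$ for all $k\ge k_0$. Lemma 2(iii) gives $g_b(\mu)\le\frac12-c/(1+\mu)$ for some $c>0$.

Put $\theta=5d/4-1\ge3/2$. For $K\ge\frac54\sum_i1/r_i$ and $S=K+\sum_iz_i/t_i$, define
$$\delta^*_i(z,\tau)=\frac{z_i+b(z_i)}{t_i}\exp\Big(-\frac\theta{t_iS}\Big).$$
Then $|t_i\delta_i^*-z_i|\le C$.

Use $e^{-v}-1\le-v+v^2/2$ and (1). The exponential factor changes $\sum_it_i^2E_\lambda\ell(\lambda_i,\delta_i)$ by an amount bounded above by
$$E_\lambda\sum_i\Big[-\frac{\theta(Z_i+b(Z_i))}S+\frac{\theta^2(Z_i+b(Z_i))}{2t_iS^2}+\frac{\theta Z_i}{S-1/t_i}\Big]\le E_\lambda\frac{\theta+\theta^2/2-\theta\sum_ib(Z_i)}S .$$
Here we used $\sum_i(Z_i+b(Z_i))/t_i\le S$ and $S-1/t_i>\sum_jZ_j/t_j$.

Now $\sum_ib(Z_i)\ge\theta+1-\sum_i\mathbf 1\{Z_i<k_0\}$ and $E_\lambda(1/S)\ge1/h$. So the change is at most
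$$-\frac{\theta^2}{2h}+\frac\theta K\sum_iP_\lambda(Z_i<k_0).$$
We have $P_\lambda(Z_i<k_0)\le C/(1+t_i\lambda_i)$, with $C$ independent of $K$. For large $K$, the last sum is therefore absorbed by the margin $\sum_ict_i/(1+t_i\lambda_i)$ in (6). Fix such a $K$ and put $q^*=q_{\delta^*}$. Then
$$R(\lambda,q^*)\le\mathcal R(\lambda,\delta^*)\le M-\frac9{8h}.\tag{15}$$

### Step 2. A variational problem

We need the following *closure property*. Suppose priors $\nu_k$ of bounded mass converge vaguely to $\nu\ne0$, and $R(\lambda^0,q_{\nu_k})$ is bounded for some $\lambda^0\in(0,\infty)^d$. Then $\nu$ is a prior, and $R(\lambda,q_\nu)\le\liminf_kR(\lambda,q_{\nu_k})$ for all $\lambda$.

Indeed, the Poisson likelihoods are continuous and vanish at infinity, so all marginals converge. If $\nu$ were carried by the boundary, then $q_{\nu_k}((1,\dots,1)\mid0)\to0$, and the risks at $\lambda^0$ would be unbounded. So $\nu$ is a prior. Then $q_{\nu_k}\to q_\nu$ pointwise, and Fatou's lemma applies.

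Let $\Lambda_n=\{|\lambda|\le n\}$, and define
$$\eta_n=\min\Big\{M\nu(\Lambda)-B(\nu):\ \nu\text{ a measure on }\Lambda_n,\ \int h^{-2}d\nu=1\Big\}.$$
The constraint set is weakly compact. The infimum defining $B$ can be restricted to predictors $(1-\varepsilon)q+\varepsilon q^*$ with $0<\varepsilon<1$, whose risks are finite and hence continuous. So $B$ is upper semicontinuous, and a minimizer $\pi_n$ exists. By (15) and $h\ge1$, we have $9/8\le\eta_n\le\eta_1$.

Let $\nu$ be $\pi_n$ plus mass $\varepsilon$ at a point $\lambda\in\Lambda_n$. Minimality and homogeneity give
$$B(\nu)\le B(\pi_n)+\varepsilon\big(M-\eta_nh(\lambda)^{-2}\big).$$
If $\nu$ is a prior, then also $B(\nu)\ge B(\pi_n)+\varepsilon R(\lambda,q_\nu)$, so $R(\lambda,q_\nu)\le M-\eta_nh(\lambda)^{-2}$.

First take $\lambda$ with positive coordinates and let $\varepsilon\downarrow0$. The closure property shows that $\pi_n$ is a prior. We may then take any $\lambda\in\Lambda_n$ and apply Fatou's lemma. With $q_n=q_{\pi_n}$, we obtain
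$$R(\lambda,q_n)\le M-\eta_nh^{-2}\quad\text{on }\Lambda_n,\qquad\text{with equality }\pi_n\text{-a.e.}\tag{16}$$
The equality holds because both sides integrate to $B(\pi_n)$.

### Step 3. The masses $\pi_n(\Lambda)$ are bounded

Suppose that they tend to infinity along a subsequence. Let $\mathbb E_n$ denote joint expectation of $(\lambda,Z)$ when $\lambda\sim\pi_n/\pi_n(\Lambda)$. Then $\mathbb E_nh^{-2}\to0$, so $\mathbb E_nh^{-1}\to0$ and $\mathbb E_nh^{-1/2}\to0$. Constants in this step do not depend on $n$. Put
$$H_\tau=\mathbb E_n[h\mid Z(\tau)],\qquad v_n(\tau)=\mathbb E_n\ell(h,H_\tau).$$
The Bayes predictor for the prior $h\,d\pi_n$ is $q_nH_1/H_0$. Its optimality, together with (15) and (16), gives
$$v_n(0)-v_n(1)=\mathbb E_n\Big[h\log\frac{H_1}{H_0}\Big]\ge\mathbb E_n\big[h\{R(\lambda,q_n)-R(\lambda,q^*)\}\big]\ge\frac98-o(1).\tag{17}$$
We bound the left side from above by splitting $[0,1]$ at a point $\tau$.

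*The interval $[0,\tau]$.* Put $H_\tau^*=K+\sum_i\delta_i^*(Z(\tau),\tau)$. Then $H^*_\tau\ge K$ and $H^*_\tau=S_\tau+O(1)$. We claim that
$$E_\lambda\ell(h,H_\tau^*)=\frac1{2h}\sum_i\frac{\lambda_i}{t_i}+O(h^{-1/2}).\tag{18}$$
For $v\ge h/2$, Taylor's formula gives $\ell(h,v)=(v-h)^2/(2h)+O(|v-h|^3/h^2)$. The event $H^*_\tau<h/2$ has probability $O(h^{-6})$, and on it both $\ell$ and the quadratic term are $O(h^2)$. Thus (18) follows from (2).

By Lemma 1, (3), (15) and (16),
$$\int_0^1\sum_it_i^2\,\mathbb E_n\ell(\delta_i^{\pi_n},\delta_i^*)\,d\tau=\mathbb E_n[\mathcal R(\lambda,\delta^*)-R(\lambda,q_n)]\le\eta_1\mathbb E_nh^{-2}\to0 .$$
Subadditivity gives $\ell(H_\tau,H^*_\tau)\le\sum_i\ell(\delta_i^{\pi_n},\delta^*_i)$. So along a further subsequence, $\mathbb E_n\ell(H_\tau,H_\tau^*)\to0$ for almost every $\tau$. For such $\tau$, use (3), (18) and $1/r_i-1/t_i=\tau$ to get
$$v_n(0)-v_n(\tau)\le\mathbb E_n\ell(h,H_0^*)-\mathbb E_n\ell(h,H_\tau^*)+\mathbb E_n\ell(H_\tau,H_\tau^*)\le\frac\tau2+o(1).\tag{19}$$

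*The interval $[\tau,1]$.* Let $\Pi_\tau$ be the posterior of $\lambda$ given $Z(\tau)$, and put $\xi=(h-H_\tau)/\sqrt{H_\tau}$. We first show that $\mathbb E_n\xi^4\le C$.

The variable $D^*=\sqrt h-\sqrt{H_\tau^*}$ satisfies $|D^*|\le|h-H^*_\tau|/\sqrt h$, so its eighth moment is bounded by (2). The triangle inequality in $L^2(\Pi_\tau)$ gives
$$\big|\sqrt{H_\tau}-\sqrt{H_\tau^*}\big|\le\|D^*\|_{L^2(\Pi_\tau)}.$$
Hence $D=\sqrt h-\sqrt{H_\tau}$ also has bounded eighth moment. Since $H_\tau\ge1$, we have $|\xi|\le2|D|+D^2$, and the bound on $\mathbb E_n\xi^4$ follows.

By sufficiency, $\Pi_1$ is also the posterior given $(Z(\tau),Z(1))$. Let $\|\cdot\|$ be the total variation norm. Using (3), $\ell(a,b)\le(a-b)^2/b$, and Cauchy–Schwarz twice,
$$\begin{aligned}v_n(\tau)-v_n(1)=\mathbb E_n\ell(H_1,H_\tau)&\le\mathbb E_n\Big(\int\xi\,d(\Pi_1-\Pi_\tau)\Big)^2\\&\le\mathbb E_n\Big[\|\Pi_1-\Pi_\tau\|\int\xi^2\,d(\Pi_1+\Pi_\tau)\Big]\\&\le C\big(\mathbb E_n\|\Pi_1-\Pi_\tau\|^2\big)^{1/2}.\end{aligned}$$
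By Pinsker's inequality, the last expectation is at most twice the conditional mutual information $I(\lambda;Z(1)\mid Z(\tau))$. This information is the Bayes risk for predicting $Z(1)-Z(\tau)$ from $Z(\tau)$. By Theorem 2(a), it is at most $\frac12\sum_i\log(t_i(1)/t_i(\tau))\le C(1-\tau)$. Thus
$$v_n(\tau)-v_n(1)\le C\sqrt{1-\tau}.\tag{20}$$

Combining (17), (19) and (20) gives $9/8\le\tau/2+C\sqrt{1-\tau}$ for almost every $\tau$. Letting $\tau\uparrow1$ gives a contradiction.

### Step 4. The limiting prior

By Step 3, a subsequence of $\pi_n$ converges vaguely to a finite measure $\pi$. Since $h^{-2}$ vanishes at infinity, $\int h^{-2}d\pi=1$, so $\pi\ne0$. By the closure property and (16), $\pi$ is a proper prior and
$$R(\lambda,q_\pi)\le M-\tfrac98h^{-2}\qquad(\lambda\in\Lambda).\tag{21}$$
Normalize $\pi$ to have mass one.

### Step 5. A prior with a density

The prior $\pi$ charges $(A,\infty)^d$ for every $A>0$. Otherwise, Markov's inequality would give $q_\pi(\min_iy_i\ge N\mid x)\le A\max_is_i/N$ for all $x$ and $N$. The true probability of this event tends to one as all $\lambda_i\to\infty$, so the risk would be unbounded, contrary to (21).

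Consequently $m_\pi^\tau(z)\ge c_A\prod_i(t_iA)^{z_i}/z_i!$ for every $A$, with $c_A>0$. The continuous functions
$$\lambda\longmapsto(1+|z|)^2\,p_\tau(z\mid\lambda)/m_\pi^\tau(z),\qquad\tau\in\{0,1\},$$
therefore tend to zero as $|z|\to\infty$, uniformly on compact sets. So they form an equicontinuous family on every compact set.

Fix $0<\varepsilon<1/2$. Choose $\zeta(\lambda)>0$, constant on each shell $k\le|\lambda|<k+1$, so that each of these functions varies by at most $\varepsilon$ on $\lambda+[0,\zeta(\lambda)]^d$. Let $\pi'$ be the law of $\lambda+\zeta(\lambda)T$, where $\lambda\sim\pi$ and $T$ is independent and uniform on $[0,1]^d$. Then $\pi'$ has a Lebesgue density, and
$$\big|m^\tau_{\pi'}(z)/m^\tau_\pi(z)-1\big|\le\varepsilon(1+|z|)^{-2},\qquad\tau\in\{0,1\}.$$
We also have
$$\frac{q_{\pi'}(y\mid x)}{q_\pi(y\mid x)}=\frac{m^1_{\pi'}(x+y)}{m^1_\pi(x+y)}\cdot\frac{m^0_\pi(x)}{m^0_{\pi'}(x)},\qquad E_\lambda(1+|Z(\tau)|)^{-2}\le Ch^{-2}.$$
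So the two risks differ by at most $C\varepsilon h^{-2}$. For small $\varepsilon$, (21) gives $R(\lambda,q_{\pi'})\le M-h^{-2}<M$ for all $\lambda$. Admissibility follows from Theorem 1(b). This completes the proof of Theorem 2. ∎
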